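\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Fgl}{\mathfrak{gl}}
\newcommand{\Fsl}{\mathfrak{sl}}
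\newcommand{\Fso}{\mathfrak{so}}
\newcommand{\Fsp}{\mathfrak{sp}}
\newcommand{\Fosp}{\mathfrak{osp}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}

\title[Finite-dimensional representations of reduction algebras]{Finite-dimensional representations of reduction algebras of Lie algebras and superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reduction algebra, or Mickelsson--Zhelobenko algebra, of a pair $\Fg\subset\FG$ is the algebra of raising and lowering operators on $\Fg$-singular vectors. Hartwig and Williams classified its finite-dimensional irreducible representations for the diagonal pair of $\Fosp(1|2)$.

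We classify them for every reductive pair of Lie algebras, and more generally of basic classical Lie superalgebras. They exist only when the even parts of the pair project onto a direct sum of pairs of three kinds: $(\Fs,\Fs)$, $(\Fsp(2n),\Fsl(2)^n)$ and $(G_2,\Fsl(3))$. For Lie algebras their characters are Weyl characters of a complementary root system. For superalgebras we determine all highest weights and give a dimension formula in the typical case. As an application, we obtain the finite-dimensional irreducible representations of all diagonal reduction algebras of these Lie (super)algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fg=\Fn_-\oplus\Fh\oplus\Fn_+$ be a reductive subalgebra of a Lie algebra $\FG$. To restrict a $\FG$-module $M$ to $\Fg$, one studies the space $M^+$ of vectors killed by $\Fn_+$. Mickelsson \cite{Mic} introduced an algebra of operators on this space, and van den Hombergh \cite{vdH} proved that $M^+$ is irreducible over it when $M$ is finite-dimensional and irreducible. Zhelobenko \cite{Zhe} inverted the shifted coroots of $\Fg$ and obtained the \emph{reduction algebra} $A=Z(\FG,\Fg)$. It has a PBW basis and quadratic relations, and it becomes $U(\FG)$ when $\Fg=0$.

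Much is known about presentations of these algebras. Khoroshkin and Ogievetsky described the diagonal reduction algebra $Z(\Fgl(n)\times\Fgl(n),\Fgl(n))$ in \cite{KO11,KO17}, leaving its modules for later study. Other cases are treated in \cite{HW1,Har,Bak}.

Less is known about representations. The finite-dimensional $\FG$-modules usually give none, because the inverted elements vanish at integral weights. Hartwig and Williams \cite{HW2} argued that the representations of $A$ deserve study in their own right, and they classified the finite-dimensional irreducible ones for the diagonal pair of $\Fosp(1|2)$. The diagonal pair of $\Fsl(2)$ is related to a Smith algebra and its finite-dimensional modules in \cite{HMT}. Both papers compute with explicit rank one relations, and we know of no classification for diagonal pairs of higher rank. Here we answer two questions for arbitrary pairs.
\begin{enumerate}[{\hspace{.25in}\rm {Question} 1:}]
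\item Which reduction algebras have finite-dimensional representations?
\item What are the irreducible ones?
\end{enumerate}

\subsection{Carriers}
The ground field is $\C$. We call a Lie superalgebra \emph{basic} if it is a finite direct sum of reductive Lie algebras and of superalgebras from the list
\[
\Fgl(m|n),\quad \Fsl(m|n)\ (m\ne n),\quad \Fosp(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3).
\]
A \emph{reductive pair} $(\FG,\Fg)$ consists of basic Lie superalgebras $\Fg\subset\FG$ such that $\Fg_\ev$ acts semisimply on $\FG$. Both answers are expressed through the following notion.

\begin{Definition}\label{def:carrier}
Let $\FS$ be a semisimple ideal of $\FG_\ev$, possibly zero, and let $\pr:\FG_\ev\to\FS$ be the projection along the complementary ideal $\FS'$. We call $\FS$ a \emph{carrier} if the kernel of $\pr|_{\Fg_\ev}$ is the center of $\Fg_\ev$, and $(\FS,\pr\Fg_\ev)$ is a direct sum of pairs from the list
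\begin{equation}\label{eq:list}
(\Fs,\Fs)\ \ (\Fs\text{ simple}),\qquad (\Fsp(2n),\Fsl(2)^n)\ \ (n\ge2),\qquad (G_2,\Fsl(3)).
\end{equation}
In the last two pairs the subalgebra is generated by the long root vectors.
\end{Definition}

Let $\Delta_\ev$ be the set of even roots of $\FG$ for a Cartan subalgebra $\FH\supset\Fh$. If $\FS$ is a carrier, then the roots of $\pr\Fg_\ev$ form a subset of $\Delta_\ev$. We write $\Psi(\FS)$ for its complement. This complement is again a root system. It consists of the roots of $\FS'$, a system $D_n$ of short roots for each summand $(\Fsp(2n),\Fsl(2)^n)$, and a system $A_2$ of short roots for each summand $(G_2,\Fsl(3))$.

\subsection{Main results}
Positive roots are chosen in Section \ref{ssec:pair}, and $\rho$, $\rho_\Fg$ are the Weyl vectors of $\FG$, $\Fg$. For $\La\in\FH^*$ let $L(\La)$ be the irreducible $\FG$-module of highest weight $\La$, and put
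\[
V(\La)=L(\La)^+,\qquad \Psi_\La=\{\ga\in\Delta_\ev\mid \langle\La,\ga^\vee\rangle\in\Z\}.
\]
For a root system $\Psi\subset\Delta_\ev$ we write $\Psi^+$, $\rho_\Psi$ and $W_\Psi$ for its positive roots, their half-sum and its Weyl group.

In Section \ref{sec:Lie} we answer both questions for Lie algebras.

\begin{Theorem}[Pairs of Lie algebras]\label{thm:Lie}
Let $(\FG,\Fg)$ be a reductive pair of Lie algebras.
\begin{enumerate}[{\rm (i)}]
\item $A$ has a nonzero finite-dimensional representation if and only if the pair has a carrier. For $\FG$ simple and $\Fg$ proper and nonabelian, this happens only for $(\Fsp(2n),\Fsl(2)^n)$ and $(G_2,\Fsl(3))$.
\item The finite-dimensional irreducible $A$-modules are the pairwise non-isomorphic modules $V(\La)$ such that $\Psi_\La=\Psi(\FS)$ for some carrier $\FS$ and
\begin{equation}\label{eq:dominant}
\langle\La+\rho,\ga^\vee\rangle>0\qquad\text{for all }\ga\in\Psi_\La^+.
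\end{equation}
\item For such $\La$, put $\Psi=\Psi_\La$ and let $\chi$ be the Weyl character of the root system $\Psi$ with highest weight $\La+\rho-\rho_\Psi$. Then
\[
\ch V(\La)=e^{-\rho_\Fg}\,\chi|_\Fh,\qquad
\dim V(\La)=\prod_{\ga\in\Psi^+}\frac{\langle\La+\rho,\ga^\vee\rangle}{\langle\rho_\Psi,\ga^\vee\rangle}.
\]
\end{enumerate}
\end{Theorem}

Section \ref{sec:super} treats all reductive pairs. A weight of $\Fh$ is \emph{generic} if no denominator of $A$ vanishes at it. The weight $\La$ is \emph{typical} if $(\La+\rho,\be)\ne0$ for every isotropic root $\be$ of $\FG$. For each simple ideal $\Fs$ of $\FG_\ev$, with root system $\Delta(\Fs)$, an explicit sequence of odd reflections turns $\La+\rho$ into a weight $\La^\Fs$; see Section \ref{ssec:hw}. If $\La$ is typical, then $\La^\Fs=\La+\rho$.

\begin{Theorem}[Pairs of Lie superalgebras]\label{thm:super}
Let $(\FG,\Fg)$ be any reductive pair. The finite-dimensional irreducible $A$-modules are the pairwise non-isomorphic modules $V(\La)$ such that
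\begin{enumerate}[{\rm (a)}]
\item $\La|_\Fh$ is generic;
\item $\Psi_\La=\Psi(\FS)$ for some carrier $\FS$;
\item $\langle\La^\Fs,\ga^\vee\rangle>0$ for every simple ideal $\Fs$ of $\FG_\ev$ and every $\ga\in\Psi_\La^+\cap\Delta(\Fs)$.
\end{enumerate}
If such a weight $\La$ is typical, and $\Psi=\Psi_\La$, then
\begin{equation}\label{eq:superdim}
\dim V(\La)=2^{(\dim\FG_\od-\dim\Fg_\od)/2}\prod_{\ga\in\Psi^+}\frac{\langle\La+\rho,\ga^\vee\rangle}{\langle\rho_\Psi,\ga^\vee\rangle}.
\end{equation}
\end{Theorem}

For atypical $\La$ we do not give a closed dimension formula, but \eqref{eq:chV} expresses $\ch V(\La)$ through $\ch L(\La)$. We also prove an analogue of Weyl's complete reducibility theorem (Proposition \ref{prop:Weyl}).

In Section \ref{sec:tensor} we specialize to diagonal pairs. The case $\Fg=\Fosp(1|2)$ is the classification in \cite[Theorem 1.2]{HW2}.

\begin{Theorem}[Diagonal reduction algebras]\label{thm:diag}
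Let $\Fg$ be basic and $A=Z(\Fg\times\Fg,\Fg)$.
\begin{enumerate}[{\rm (i)}]
\item The finite-dimensional irreducible $A$-modules are the pairwise non-isomorphic modules $\big(L(\xi_1)\otimes L(\xi_2)\big)^+$, where $\xi_1+\xi_2$ is generic and each simple ideal of $\Fg_\ev$ acts locally finitely on one of the two factors.
\item If $\Fg$ is a simple Lie algebra, $\Fgl(n)$ with $n\ge2$, or $\Fosp(1|2n)$, these are the modules $(F\otimes M(\xi))^+$ and $(M(\xi)\otimes F)^+$. Here $F$ is a finite-dimensional irreducible $\Fg$-module and $M(\xi)$ is a Verma module with $\xi$ generic. Both have character $e^\xi\ch F$.
\end{enumerate}
\end{Theorem}

The modules in our lists are partly familiar; the main point is that there are no others. The proof passes from an $A$-module to a $\FG$-module and then to the nilpotent orbit of its annihilator. Projecting associated varieties to study restrictions is an idea of Kobayashi \cite{Kob}. The last two pairs in \eqref{eq:list} are among the pairs with a shared orbit found by Brylinski and Kostant \cite{BK}, and the $G_2$ example goes back to Levasseur and Smith \cite{LS}. We do not use the classification in \cite{BK}.

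The $\Fsp(2n)$-modules that occur are Mathieu's infinite-dimensional highest weight modules with bounded multiplicities \cite{Mat}. Their orthosymplectic analogues were studied by Gorelik and Grantcharov \cite{GG} and by Gorelik and Serganova \cite{GS}. Condition (c) is modeled on the integrability criterion by odd reflections \cite{Ser}.

Section \ref{sec:prelim} collects background and states one technical lemma, which is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Modules may be taken ungraded, or graded and considered up to parity change. The proofs and the answers are the same.

\subsection{The reduction algebra of a reductive pair}\label{ssec:pair}
Fix a triangular decomposition $\Fg=\Fn_-\oplus\Fh\oplus\Fn_+$ with roots $\Phi=\Phi_\ev\cup\Phi_\od$, and a nondegenerate even invariant form on $\Fg$. For $\be\in\Phi$ define $h_\be\in\Fh$ by $\mu(h_\be)=(\mu,\be)$. Let $Q$ be the group generated by the $\Fh$-weights of $\FG$. Let $D\subset U(\Fh)$ be the multiplicative set generated by
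\[
\al^\vee+n\quad(\al\in\Phi_\ev,\ n\in\Z),\qquad\quad
h_\be+(\rho_\Fg+\nu,\be)\quad(\be\in\Phi_\od\text{ isotropic},\ \nu\in Q).
\]
It is stable under shifts by $Q$, so it is an Ore set in $U(\FG)$. Put
\[
R=D^{-1}U(\Fh),\qquad U=D^{-1}U(\FG),\qquad I=U\Fn_+,\qquad A=Z(\FG,\Fg)=N_U(I)/I,
\]
where $N_U(I)=\{u\mid Iu\subset I\}$. For Lie algebras and for $\Fosp(1|2)$ these are the algebras of \cite{Zhe,KO17,HW2}. A weight $\mu\in\Fh^*$ is \emph{generic} if no element of $D$ vanishes at $\mu$. This depends only on $\mu+Q$.

Put $t=\sum_{\al\in\Phi_\ev^+}\al^\vee$. Then $\al(t)>0$ for $\al\in\Phi_\ev^+$, and $t$ has integer eigenvalues on $\FG$. Choose a triangular decomposition $\FG=\FN_-\oplus\FH\oplus\FN_+$, with roots $\Delta=\Delta_\ev\cup\Delta_\od$, such that
\[
\Fh\subset\FH,\qquad \ga(t)\ge0\quad\text{for all }\ga\in\Delta_\ev^+.
\]

Suppose that $\FS$ is a carrier and $\Psi=\Psi(\FS)$. Then $\pr\Fh=\FH\cap\FS$, and restriction to $\Fh$ is a bijection $\Delta_\ev^+\setminus\Psi\to\Phi_\ev^+$. If $\ga$ restricts to $\al$, then $\al^\vee-\ga^\vee$ is the image of a coroot under a homomorphism $\Fsl(2)\to\FS'$. So it has integer eigenvalues on all finite-dimensional $\FS'$-modules. Therefore
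\begin{equation}\label{eq:congr}
\langle\La,\al^\vee\rangle\equiv\langle\La,\ga^\vee\rangle\pmod\Z\qquad\text{whenever $\Psi_\La$ contains the roots of $\FS'$.}
\end{equation}

\subsection{Highest weight modules}\label{ssec:hw}
Write $M(\La)$ for a Verma module, and put
\[
\sD_0=\prod_{\ga\in\Delta_\ev^+}(e^{\ga/2}-e^{-\ga/2}),\qquad
\sD_1=\prod_{\be\in\Delta_\od^+}(e^{\be/2}+e^{-\be/2}),\qquad
\sA_\Psi(l)=\sum_{w\in W_\Psi}\sgn(w)e^{wl}.
\]
Then $\ch M(\La)=e^{\La+\rho}\sD_1/\sD_0$, and $\sD_1$ is invariant under the Weyl group. For $\ga\in\Delta_\ev$ the number $\langle\rho,\ga^\vee\rangle$ lies in $\frac12+\Z$ if $\ga/2$ is a root, and in $\Z$ otherwise. We use four known facts, valid for any basic Lie superalgebra.

\begin{enumerate}[(F1)]
\item \emph{Shapovalov determinant} \cite[Chapter 10]{Mus}. On each weight space of $M(\La)$ the determinant is a nonzero constant times a product of factors of two kinds. The first kind is $\langle\La+\rho,\ga^\vee\rangle-r$, with $\ga\in\Delta_\ev^+$ and $0<r\in\langle\rho,\ga^\vee\rangle+\Z$. The second kind is $(\La+\rho,\be)$, with $\be$ isotropic.

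\item \emph{Linkage}, a consequence of the Jantzen sum formula \cite[Chapter 10]{Mus}. If $\La$ is typical, every composition factor $L(\La')$ of $M(\La)$ has $\La'+\rho\in W_{\Psi_\La}(\La+\rho)$. Hence
\[
\ch L(\La)=\sN_\La\,\sD_1/\sD_0,
\]
where $\sN_\La$ is the sum of $e^{\La+\rho}$ and an integer combination of lower terms $e^{w(\La+\rho)}$, $w\in W_{\Psi_\La}$.

\item \emph{Dominant weights} \cite[Theorem 1]{KW}. For a Lie algebra, \eqref{eq:dominant} implies $\sN_\La=\sA_{\Psi_\La}(\La+\rho)$.

\item \emph{Odd reflections} \cite[Chapter 3]{Mus}. Any two positive systems with the same even part are joined by reflections in simple isotropic roots $\be$. Such a reflection leaves the $\rho$-shifted highest weight $l$ of an irreducible module unchanged if $(l,\be)\ne0$. It replaces $l$ by $l+\be$ if $(l,\be)=0$.
\end{enumerate}

Let $\Fs$ be a simple ideal of $\FG_\ev$. The odd roots in the real span of $\Delta(\Fs)$ are not isotropic. So the root vectors belonging to this span generate a subalgebra $\Fl_\Fs$ with even part $\Fs$, which is either $\Fs$ or $\Fosp(1|2n)$.

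Take a real linear function that vanishes on this span, vanishes on no other root, and is positive on $\Delta_\ev^+\setminus\Delta(\Fs)$. A small perturbation of it defines a positive system with even part $\Delta_\ev^+$ in which the simple roots of $\Fl_\Fs$ are simple. Fix such a system. We define $\La^\Fs$ to be the $\rho$-shifted highest weight of $L(\La)$ for it; it is computed by (F4). The corresponding highest weight vector generates an irreducible $\Fl_\Fs$-module, whose shifted highest weight is the restriction of $\La^\Fs$.

\subsection{Representations of \texorpdfstring{$A$}{A} and thin modules}
The next two statements are the usual consequences of the extremal projector \cite{Zhe}. We include proofs that cover the super case.

\begin{Lemma}\label{lem:free}
Let $M$ be a $D^{-1}U(\Fg)$-module on which $\Fn_+$ acts locally nilpotently. Then the map $U(\Fn_-)\otimes M^+\to M$ is bijective.
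\end{Lemma}

\begin{proof}
Let $\{u_i\}$ be a weight basis of $U(\Fn_-)$, where $u_i$ has weight $-\eta_i$ and $\eta_i$ has height $k_i$. By (F1) for $\Fg$, the Shapovalov matrices are invertible over $R$. So there are elements $u_i'\in R\,U(\Fn_+)_{\eta_i}$, forming a left $R$-basis of $R\,U(\Fn_+)$, such that
\[
u_i'u_jm=\delta_{ij}m\qquad(m\in M^+,\ k_j\le k_i).
\]
Suppose that $\sum u_jm_j=0$ with $m_j\in M^+$ not all zero. Choose $i$ with $m_i\ne0$ and $k_i$ maximal. Applying $u_i'$ gives $m_i=0$, a contradiction.

Now let $m\in M$ be killed by all elements of $U(\Fn_+)$ of height greater than $k$. If $k=0$, then $m\in M^+$. Otherwise the vectors $m_i=u_i'm$ with $k_i=k$ lie in $M^+$, and $m-\sum_{k_i=k}u_im_i$ is killed by all elements of height at least $k$. Surjectivity follows by induction.
\end{proof}

\begin{Proposition}\label{prop:equiv}
The functor $M\mapsto M^+$ is an equivalence from the category of $U$-modules with locally nilpotent $\Fn_+$-action to the category of $A$-modules.
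\end{Proposition}

\begin{proof}
The $(U,A)$-bimodule $U/I$ is locally $\Fn_+$-nilpotent, and $(U/I)^+=A$. By Lemma \ref{lem:free}, $U/I=U(\Fn_-)\otimes A$. So the left adjoint of $M\mapsto M^+=\Hom_U(U/I,M)$ sends $V$ to
\[
M_V=(U/I)\otimes_AV=U(\Fn_-)\otimes V.
\]
The counit is bijective by Lemma \ref{lem:free}. We have $1\otimes V\subset M_V^+$, and the same lemma forces equality. So the unit is bijective too.
\end{proof}

\begin{Definition}
A $\Fg_\ev$-module is \emph{thin} if it lies in the BGG category $\CO$ of $\Fg_\ev$ and its weights $\mu$ satisfy $\langle\mu,\al^\vee\rangle\notin\Z$ for all $\al\in\Phi_\ev$. A module over a larger algebra is thin if its restriction to $\Fg_\ev$ is thin.
\end{Definition}

By Lemma \ref{lem:free} for $\Fg_\ev$, a thin module is a finite direct sum of Verma modules of $\Fg_\ev$. Thinness is preserved by subquotients, by extensions on which $\Fh$ is diagonalizable, and by tensoring with finite-dimensional weight modules. If $\Fg_\ev$ is abelian, a weight module is thin exactly when it is finite-dimensional.

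\begin{Proposition}\label{prop:thin}
The finite-dimensional irreducible $A$-modules are the pairwise non-isomorphic modules $V(\La)$ such that $\La|_\Fh$ is generic and $L(\La)$ is thin.
\end{Proposition}

\begin{proof}
A finite-dimensional irreducible $A$-module contains an $\Fh$-eigenvector, so it is a weight module. Its weights are generic because $D$ acts invertibly. Under Proposition \ref{prop:equiv}, weight modules over $A$ correspond to the $\FG$-modules $M$ that are $\Fh$-weight modules with generic weights and are locally $\Fn_+$-nilpotent. By Lemma \ref{lem:free}, such a module $M$ is a direct sum of $\dim M^+$ Verma modules of $\Fg$. So it is thin exactly when $\dim M^+<\infty$. Moreover, $\Fn_+$ is locally nilpotent on every thin $\FG$-module, because $U(\Fn_+)$ is finite over the enveloping algebra of its even part.

It remains to show that an irreducible thin $\FG$-module is a highest weight module. The eigenspaces of $t$ on it are finite-dimensional, and there is an eigenvalue of largest real part. The corresponding eigenspace is stable under $\FH\oplus(\FN_+)_\ev$. By Lie's theorem it contains an eigenvector $v$ of this subalgebra. Then $U(\FN_+)v$ is finite-dimensional, and so it contains a highest weight vector.
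\end{proof}

\subsection{A technical lemma}
Let $\Fk$ be a semisimple Lie algebra. Let $e$ be the sum of its simple root vectors, $\Fk_e$ the centralizer of $e$, and $t$ the sum of the positive coroots. Thus $e$ is principal nilpotent and $[t,e]=2e$.

\begin{Lemma}\label{lem:tech}
Let $E$ be a finite-dimensional irreducible $\Fk$-module. The space
\[
\{y\in E\mid \Fk_e\,y=0,\ ty=2y\}
\]
has dimension at most one. If it is nonzero, then $E$ is one of the following, with all other ideals of $\Fk$ acting trivially:
\begin{enumerate}[{\rm (i)}]
\item the adjoint module of a simple ideal;
\item a three-dimensional module of an ideal $\Fsl(3)$;
\item the module $\C^2\boxtimes\C^2$ of an ideal $\Fsl(2)\oplus\Fsl(2)$.
\end{enumerate}
\end{Lemma}

This is close to Graham's description of the functions on the universal cover of the principal orbit \cite{Gra}. Appendix \ref{app} gives a direct proof.

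\section{Finite-dimensional irreducible representations for pairs of Lie algebras}\label{sec:Lie}

In this section $\FG$ and $\Fg$ are Lie algebras.

\subsection{The nilpotent orbit of a thin module}
Suppose that $L(\La)$ is thin. It is an outer tensor product of irreducible modules over the center and the simple ideals of $\FG$. Let $\FS$ be the sum of the simple ideals whose factor is infinite-dimensional. Then
\[
L(\La)=F\boxtimes M,
\]
where $F$ is a finite-dimensional $\FS'$-module and $M$ is an irreducible highest weight $\FS$-module. Let $\Fg$ act on $M$ through $\pr$. Then $M$ is thin, being a direct summand of $F^*\otimes L(\La)$. We will prove that $\FS$ is a carrier.

Let $J\subset U(\FS)$ be the annihilator of $M$, and identify $\FS^*$ with $\FS$ by the Killing form $\kappa$. We use the following results.
\begin{itemize}
\item The zero set of $\gr J$ is the closure of one nilpotent orbit $O$ \cite{Jos85}.
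\item $\dim O=2\GK M$ \cite{Jos78}.
\item The intersection of $O$ with the nilradical of a Borel subalgebra of $\FS$ is Lagrangian in $O$ \cite[Theorem 3.3.7]{CG}.
\end{itemize}
The orbit $O$ is the product of the orbits attached to the infinite-dimensional factors of $M$, and these orbits are nonzero. Hence $O$ spans $\FS$.

\begin{Lemma}\label{lem:null}
Every homogeneous $\Fg$-invariant polynomial of positive degree on $\FS$ vanishes on $O$. The kernel of $\pr|_\Fg$ is the center of $\Fg$. Moreover $\dim O=2d$, where $d=|\Phi^+|$.
\end{Lemma}

\begin{proof}
The algebra $(U(\FS)/J)^\Fg$ embeds in $\End_\Fg(M)$, which is finite-dimensional. Since $\Fg$ acts semisimply on $U(\FS)$, the graded algebra $(S(\FS)/\gr J)^\Fg$ is finite-dimensional too. So its elements of positive degree are nilpotent. This proves the first claim.

If $z$ is central in $\Fg$, then $\kappa(\pr z,\cdot)$ is an invariant linear function. It vanishes on $O$, and so $\pr z=0$. No simple ideal of $\Fg$ acts trivially on the thin module $M$. This proves the second claim.

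Let $c$ be the top eigenvalue of $t$ on $M$, and let $M_k$ be the sum of the eigenspaces for $c,c-1,\dots,c-k$. Since $M$ is a finite sum of Verma modules of $\Fg$, the function $\dim M_k$ grows like $k^d$. The module $M$ is generated from $M_0$ by the elements of $\FS$ of negative $t$-degree. So for some integer $b$ the standard filtration of $U(\FS)$ satisfies
\[
M_k\subset U_k(\FS)M_0\subset M_{bk}.
\]
Thus $\GK M=d$.
\end{proof}

Put $\Fk=\pr\Fg$, and identify it with $[\Fg,\Fg]=\Fn_-\oplus\Fh_\Fk\oplus\Fn_+$. Let $K$ be the simply connected group of $\Fk$, with maximal torus $T$ and Borel subgroup $B$ corresponding to $\Fh_\Fk$ and $\Fn_+$. Let $\pi:\FS\to\Fk$ be the $\kappa$-orthogonal projection. Let $e\in\Fk$ be as in Lemma \ref{lem:tech}.

\begin{Lemma}\label{lem:point}
There is a point $x\in O$ such that $[\Fk_e,x]=0$, $[t,x]=2x$, and $Kx$ spans $\FS$.
\end{Lemma}

\begin{proof}
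By Lemma \ref{lem:null} and the Hilbert--Mumford criterion, every point of $O$ is $K$-conjugate to a point of a subspace
\[
\Fu=\text{the sum of the positive weight spaces of $\la$ in $\FS$},
\]
where $\la$ is a dominant cocharacter of $T$. There are finitely many such subspaces. Each is $B$-stable, is the nilradical of a parabolic subalgebra of $\FS$, and satisfies $\pi(\Fu)\subset\Fn_+$. So for one of them there is an irreducible component $Y$ of $O\cap\Fu$ such that $KY$ is dense in $O$. The variety $Y$ is $B$-stable.

By generic smoothness, a general point $y\in Y$ satisfies
\begin{equation}\label{eq:tangent}
T_yO=[\Fk,y]+T_yY=[\Fn_-,y]+T_yY.
\end{equation}
Since $\dim O=2d$ and $\dim\Fn_-=d$, it follows that $\dim Y\ge d$. But $Y$ lies in a Lagrangian subvariety of $O$. Hence $\dim Y=d$, the space $T_yY$ is Lagrangian, and $a\mapsto[a,y]$ maps $\Fn_-$ isomorphically onto a complement of $T_yY$.

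The symplectic form $\omega$ of $O$ therefore gives a perfect pairing
\[
\Fn_-\times T_yY\to\C,\qquad (a,v)\mapsto\omega_y([a,y],v)=\kappa(a,v)=\kappa(a,\pi v).
\]
So $\pi:T_yY\to\Fn_+$ is bijective, and $\pi(Y)$ is dense in $\Fn_+$. In particular, $\pi(O)$ contains $e$.

Since $\dim Ke=2d=\dim O$, the fiber $O\cap\pi^{-1}(e)$ is finite. Let $x$ be one of its points. The fiber is stable under the identity component of $K_e$. It is also stable under the one-parameter group $s\mapsto s^{-2}\operatorname{Ad}(s^t)$, because $O$ is a cone. These connected groups fix $x$, which gives $[\Fk_e,x]=0$ and $[t,x]=2x$. Finally, $\dim Kx\ge\dim Ke$. So $Kx$ is dense in $O$ and spans $\FS$.
\end{proof}

\subsection{Existence of a carrier}

\begin{Proposition}\label{prop:carrier}
The ideal $\FS$ is a carrier.
\end{Proposition}

\begin{proof}
Let $E$ be an irreducible $\Fk$-module. By Lemma \ref{lem:point}, evaluation at $x$ embeds $\Hom_\Fk(\FS,E)$ in the space of Lemma \ref{lem:tech}. So $\FS=\Fk\oplus\Fp$ is a multiplicity-free $\Fk$-module. The modules of type (i) already occur in $\Fk$, so all summands of $\Fp$ have type (ii) or (iii). These have no zero weight. Hence $\Fh_\Fk$ is a Cartan subalgebra of $\FS$, and the roots of $\FS$ are the roots of $\Fk$ together with the weights of $\Fp$.

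Form a graph whose vertices are the simple ideals of $\Fk$, with one edge for each summand of type (iii). Distinct ideals are orthogonal for $\kappa$. So the roots attached to distinct connected components are orthogonal, and $(\FS,\Fk)$ is the direct sum of the corresponding pairs.

A component with one vertex and no summand of $\Fp$ gives a pair $(\Fs,\Fs)$. If a summand of type (ii) occurs, then its dual occurs too, and we get $(G_2,\Fsl(3))$.

Consider a component with $n\ge2$ vertices. Its roots are $\pm2\delta_i$, together with $\pm\delta_i\pm\delta_j$ for each edge $ij$, where the $\delta_i$ are orthogonal. If $ij$ and $jk$ are distinct edges, the roots $\delta_i+\delta_j$ and $\delta_j+\delta_k$ form an acute angle. Their difference $\delta_i-\delta_k$ is then a root, so $ik$ is an edge. Thus the component is a complete graph, and the pair is $(\Fsp(2n),\Fsl(2)^n)$.

The condition on the kernel of $\pr|_\Fg$ is part of Lemma \ref{lem:null}.
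\end{proof}

\subsection{Highest weights and characters}

\begin{Proposition}\label{prop:Liethin}
The module $L(\La)$ is thin if and only if $\Psi_\La=\Psi(\FS)$ for a carrier $\FS$ and \eqref{eq:dominant} holds. In that case $\La|_\Fh$ is generic, and the formulas of Theorem \ref{thm:Lie}{\rm(iii)} hold.
\end{Proposition}

\begin{proof}
Suppose that $L(\La)=F\boxtimes M$ is thin. Let $\FS$ be the carrier found above, and put $\Psi=\Psi(\FS)$. Since $F$ is finite-dimensional, $\langle\La+\rho,\ga^\vee\rangle$ is a positive integer for every positive root $\ga$ of $\FS'$. By \eqref{eq:congr} and thinness, $\Psi_\La\subset\Psi$.

It remains to consider a root $\ga\in\Psi^+$ of $\FS$. Let $l$ be the restriction of $\La+\rho$ to $\FH\cap\FS=\Fh_\Fk$, and let $\sN$ be the numerator of $\ch M$ from (F2). The module $M$ is a finite sum of Verma modules of $\Fk$. So the product of $\ch M$ with the Weyl denominator of $\Fk$ is a finite sum, and therefore $\sN$ is divisible by $1-e^{-\ga}$.

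Thus the coefficients of $\sN$ on $l+\Z\ga$ add up to zero. Since $e^l$ is the highest term, some term $e^{l-k\ga}$ with $k\in\Z_{>0}$ occurs. By (F2), $(l-k\ga,l-k\ga)=(l,l)$, which says that $k=\langle l,\ga^\vee\rangle$. This proves $\Psi_\La=\Psi$ and \eqref{eq:dominant}.

Conversely, assume these two conditions. By \eqref{eq:congr}, $\La|_\Fh$ is generic. By (F3) and Weyl's character formula for $\Psi$,
\[
\ch L(\La)=\frac{\sA_\Psi(\La+\rho)}{\sD_0}=\frac{\chi}{\prod_{\ga\in\Delta^+\setminus\Psi}(e^{\ga/2}-e^{-\ga/2})}.
\]
So the $\Fh$-character of $L(\La)$ is $e^{-\rho_\Fg}\chi|_\Fh\big/\prod_{\al\in\Phi^+}(1-e^{-\al})$. In particular, $\Fn_+$ acts locally nilpotently. Lemma \ref{lem:free} now gives $\ch V(\La)=e^{-\rho_\Fg}\chi|_\Fh$. This is a finite sum, so $L(\La)$ is thin. The dimension is given by Weyl's formula.
\end{proof}

\begin{Example}[$\Fsl(2)^n\subset\Fsp(2n)$]\label{ex:sp}
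Write $\La+\rho=\sum l_i\delta_i$. The conditions of Proposition \ref{prop:Liethin} are
\[
l_i\in\tfrac12+\Z,\qquad l_1>\dots>l_{n-1}>|l_n|.
\]
So the finite-dimensional irreducible $A$-modules correspond to the irreducible $\Fso(2n)$-modules with half-integral highest weight, and have the same dimensions. The two half-spin modules correspond to the two halves of the oscillator representation.
\end{Example}

\begin{Example}[$\Fsl(3)\subset G_2$]\label{ex:G2}
Let $a,b$ be the values of $\La+\rho$ on the simple coroots of the system $A_2$ of short roots. Up to sign, its values on the coroots of the long roots are $(a-b)/3$, $(2a+b)/3$ and $(a+2b)/3$. So the conditions are
\[
a,b\in\Z_{>0},\qquad a\not\equiv b\pmod 3,
\]
and then $\dim V(\La)=ab(a+b)/2$. The smallest representations have dimension three.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Parts (ii) and (iii) follow from Propositions \ref{prop:thin} and \ref{prop:Liethin}. They show that a carrier is necessary in (i). Given a carrier, take $\La$ to be zero on $\FS'$, nonintegral on every coroot of each summand $(\Fs,\Fs)$, and as in Examples \ref{ex:sp} and \ref{ex:G2} on the other summands. Then $V(\La)$ is nonzero and finite-dimensional. If $\FG$ is simple and $\Fg$ is nonabelian, the only possible carrier is $\FG$ itself. This gives the last assertion of (i).
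\end{proof}

For instance, $Z(\Fgl(n+1),\Fgl(n))$ has no nonzero finite-dimensional representation when $n\ge2$. Among the algebras $Z(\Fso(n+1),\Fso(n))$ with $n\ge3$, only those with $n=3$ and $n=4$ have one.

\section{Finite-dimensional irreducible representations for pairs of Lie superalgebras}\label{sec:super}

Now $(\FG,\Fg)$ is any reductive pair. Write $L_0(\nu)$ for the irreducible highest weight modules of $\FG_\ev$, and $\rho_0$ for its Weyl vector. The module $L(\La)$ lies in category $\CO$ for $\FG_\ev$, and all its weights $\nu$ satisfy $\Psi_\nu=\Psi_\La$. It is thin exactly when all its composition factors $L_0(\nu)$ are thin. Proposition \ref{prop:Liethin}, applied to the pair $(\FG_\ev,\Fg_\ev)$, decides when that happens.

\subsection{Typical weights}

\begin{Lemma}\label{lem:typical}
Suppose that $\La$ is typical and $L(\La)$ is thin. Then \eqref{eq:dominant} holds, and $\sN_\La=\sA_\Psi(\La+\rho)$ for $\Psi=\Psi_\La$.
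\end{Lemma}

\begin{proof}
By Proposition \ref{prop:Liethin} and (F3), each composition factor $L_0(\nu)$ has character $\sA_\Psi(\nu+\rho_0)/\sD_0$. So $\sD_0\ch L(\La)=\sN_\La\sD_1$ is $W_\Psi$-anti-invariant. Since $\sD_1$ is invariant and the group ring of $\FH^*$ is a domain, $\sN_\La$ is anti-invariant.

By (F2), $\sN_\La$ is supported on one $W_\Psi$-orbit and has highest term $e^{\La+\rho}$. So for $\ga\in\Psi^+$ the reflected weight $s_\ga(\La+\rho)$ occurs with coefficient $-1$, and is strictly lower than $\La+\rho$. Both claims follow.
\end{proof}

\subsection{The pair \texorpdfstring{$(\Fosp(1|2n),\Fsl(2)^n)$}{(osp(1|2n), sl(2)n)}}
One pair has to be treated directly; compare \cite{GG,GS}.

\begin{Lemma}\label{lem:osp}
Let $(\FG,\Fg)=(\Fosp(1|2n),\Fsl(2)^n)$ with $n\ge2$, and suppose that $\Psi_\La$ is the system $\Psi$ of type $D_n$. Then $L(\La)$ is thin if and only if \eqref{eq:dominant} holds.
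\end{Lemma}

\begin{proof}
All weights are typical, so Lemma \ref{lem:typical} gives one implication. For the other, put $l=\La+\rho=(l_1,\dots,l_n)$. The coordinates of $\La$ and of $\rho$ lie in $\frac12+\Z$. So the $l_i$ are integers, and \eqref{eq:dominant} says that $l_1>\dots>l_{n-1}>|l_n|$. Put
\[
l'=l+\tfrac12(1,\dots,1,\varepsilon),\qquad \varepsilon=1\text{ if }l_n\ge0,\quad\varepsilon=-1\text{ if }l_n<0.
\]
By Example \ref{ex:sp}, $L_0(l'-\rho_0)$ is thin. Hence so is the $\FG$-module $X$ induced from it. The exterior algebra of $\FG_\od$ has character $\sD_1^2$, so
\[
\ch X=\frac{\sD_1^2\,\sA_\Psi(l')}{\sD_0}=\frac{\sD_1}{\sD_0}\sum_{\sigma\in\{\pm1/2\}^n}\sA_\Psi(l'+\sigma).
\]
For each $i$, the number $|l_i'+\sigma_i|$ is $|l_i|$ for one choice of $\sigma_i$ and $|l_i|+1$ for the other. So $l'+\sigma$ has the same length as $l$ only when it equals $l$. Therefore one generalized eigenspace of the Casimir element on $X$ has character $\sA_\Psi(l)\sD_1/\sD_0$. Its highest weight is $\La$. Thus $L(\La)$ is a subquotient of $X$, and it is thin.
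\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:super}]
By Proposition \ref{prop:thin}, we must show that $L(\La)$ is thin if and only if (b) and (c) hold. If $L(\La)$ is thin, then so is its subquotient $L_0(\La)$, and Proposition \ref{prop:Liethin} gives (b). So assume (b), and put $\Psi=\Psi_\La=\Psi(\FS)$.

For a simple ideal $\Fs$ of $\FG_\ev$ put $\Fk_\Fs=\Fs\cap\pr\Fg_\ev$. Either $\Fs\subset\FS$ and $(\Fs,\Fk_\Fs)$ is in the list \eqref{eq:list}, or $\Fk_\Fs=0$. Call a module in category $\CO$ for $\Fs$ \emph{good} if it is thin for the pair $(\Fs,\Fk_\Fs)$. When $\Fk_\Fs=0$, this means that it is finite-dimensional.

Let $L_0(\nu)$ be a composition factor of $L(\La)$. Over $\Fs$ it is a direct sum of copies of one irreducible highest weight module. By Proposition \ref{prop:Liethin} for $(\Fs,\Fk_\Fs)$, that module is good exactly when $\langle\nu+\rho_0,\ga^\vee\rangle>0$ for all $\ga\in\Psi^+\cap\Delta(\Fs)$. By the same proposition for $(\FG_\ev,\Fg_\ev)$, the module $L_0(\nu)$ is thin exactly when this holds for all $\Fs$. Consequently, $L(\La)$ is thin if and only if, for every $\Fs$, it is a sum of good $\Fs$-submodules.

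Fix $\Fs$. If $X$ is a good $\Fs$-submodule of $L(\La)$, then $\FG X$ is a quotient of $\FG\otimes X$ and is good. So the sum of all good $\Fs$-submodules is a $\FG$-submodule, and it is either zero or $L(\La)$. Let $X_\Fs\subset L(\La)$ be the irreducible $\Fl_\Fs$-submodule described in Section \ref{ssec:hw}. It is finitely generated over $\Fs$. Hence $L(\La)$ is a sum of good $\Fs$-submodules if and only if $X_\Fs$ is good.

We check that $X_\Fs$ is good if and only if (c) holds for $\Fs$. If $\Fl_\Fs=\Fs$, this is Proposition \ref{prop:Liethin}. If $\Fl_\Fs=\Fosp(1|2n)$, there are three cases.
\begin{itemize}
\item $\Fk_\Fs=0$. The highest weight of $X_\Fs$ has integer coordinates $\nu_i$, and (c) says that $\nu_1\ge\dots\ge\nu_n\ge0$. This is Kac's condition for finite dimension \cite{Kac}.
\item $\Fk_\Fs=\Fs$. No root of $\Fs$ lies in $\Psi$. So $X_\Fs$ is good and (c) is empty.
\item $\Fk_\Fs=\Fsl(2)^n$ with $n\ge2$. This is Lemma \ref{lem:osp}.
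\end{itemize}
The classification is proved.

Now let $\La$ satisfy (a), (b) and (c). Lemma \ref{lem:free} gives
\begin{equation}\label{eq:chV}
\ch V(\La)\prod_{\be\in\Phi_\od^+}(1+e^{-\be})=\Big(\ch L(\La)\prod_{\ga\in\Delta_\ev^+\setminus\Psi}(1-e^{-\ga})\Big)\Big|_\Fh.
\end{equation}
The expression being restricted is a finite sum, by the character formula for the composition factors $L_0(\nu)$. If $\La$ is typical, Lemma \ref{lem:typical} shows that it equals
\[
e^{\rho_\Psi-\rho_0}\,\sD_1\,\frac{\sA_\Psi(\La+\rho)}{\sA_\Psi(\rho_\Psi)}.
\]
Evaluate both sides of \eqref{eq:chV} at $0$, taking the limit as in the proof of Weyl's dimension formula. The left side gives $2^{|\Phi_\od^+|}\dim V(\La)$. The right side gives $2^{|\Delta_\od^+|}$ times the product in \eqref{eq:superdim}.
\end{proof}

\subsection{Complete reducibility}

\begin{Proposition}\label{prop:Weyl}
Suppose that $\FG$ is a direct sum of simple Lie algebras and superalgebras $\Fosp(1|2n)$. Then every finite-dimensional $A$-module on which $\Fh$ is diagonalizable is completely reducible.
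\end{Proposition}

\begin{proof}
By Proposition \ref{prop:equiv}, it suffices to rule out a non-split extension
\[
0\to L(\La')\to X\to L(\La)\to0
\]
of $\FG$-modules with $X$ thin. The algebra $\FH$ preserves the finite-dimensional eigenspaces of $t$, so $X$ is a sum of generalized weight spaces. Since $X$ is indecomposable, $\La-\La'$ lies in the root lattice. Hence $\Psi_\La=\Psi_{\La'}=\Psi(\FS)$ for one carrier $\FS$.

The semisimple algebra $\FS'$ acts locally finitely on $L(\La)$ and $L(\La')$, and hence on $X$. So $\FH=\Fh+(\FH\cap\FS')$ is diagonalizable on $X$, and $X$ lies in category $\CO$ for $\FG$.

After applying the contravariant duality if necessary, we may assume that $\La'$ is not strictly higher than $\La$. Then $X$ is a quotient of $M(\La)$, and $\La'\ne\La$. All weights are typical, so (F2) gives $\La'+\rho\in W_{\Psi_\La}(\La+\rho)$. This is impossible, because both weights satisfy \eqref{eq:dominant}.
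\end{proof}

\section{Tensor products}\label{sec:tensor}

Let $\FG=\Fg\times\Fg$, with $\Fg$ embedded diagonally and with the product triangular decomposition. For $\La=(\xi_1,\xi_2)$ we have $L(\La)=L(\xi_1)\otimes L(\xi_2)$ and $\La|_\Fh=\xi_1+\xi_2$.

\begin{proof}[Proof of Theorem \ref{thm:diag}]
(i) A carrier must contain at least one copy of each simple ideal of $\Fg_\ev$, and it has the same rank as $[\Fg_\ev,\Fg_\ev]$. So the carriers are the ideals containing exactly one of the two copies of each simple ideal.

Suppose that (a), (b) and (c) hold. The proof of Theorem \ref{thm:super} shows that the copies outside the carrier act locally finitely on $L(\La)$.

Conversely, suppose that $\xi_1+\xi_2$ is generic and that a simple ideal $\Fs$ of $\Fg_\ev$ acts locally finitely on $L(\xi_i)$. Then $\xi_i$ is integral on every coroot of $\Fs$, and the other weight is integral on none. If this holds for every $\Fs$, we get (b). Condition (c) is empty for the copies inside the carrier. For the copies outside, it is equivalent to local finiteness.

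(ii) Here $\Fg_\ev$ has one simple ideal, so one factor is a finite-dimensional module $F$. The highest weight $\xi$ of the other factor is generic exactly when $\xi_1+\xi_2$ is generic. In that case $L(\xi)=M(\xi)$ by (F1). Lemma \ref{lem:free} gives the character.
\end{proof}

\begin{Example}[$\Fg=\Fosp(1|2)$]
In \cite[Section 5]{HW2} the Cartan element $h$ is the negative of the coroot. If $\xi_1,\xi_2$ denote its values on the two highest weight vectors, the parameters used there are $\la=\xi_1-\xi_2$ and $\mu=\xi_1+\xi_2-1$. Genericity means $\mu\notin\Z$.

The irreducible module of dimension $n=2\ell+1$ has highest weight $-\ell$. If it is the second factor, then $\la=\mu+n$. If it is the first factor, then $\la=-(\mu+n)$. So the two carriers account for the two branches of the equation $\la^2=(\mu+n)^2$ of Hartwig and Williams.
\end{Example}

\begin{Example}[$\Fg=\Fgl(m|n)$, $m,n\ge2$]
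There are four carriers. Two of them give families with no counterpart for simple Lie algebras, in which both tensor factors are infinite-dimensional.

Use the standard Borel subalgebra. Let $\xi_1$ restrict to the highest weight of a finite-dimensional irreducible $\Fsl(m)$-module $E_1$. Let $\xi_2$ restrict to the highest weight of a finite-dimensional irreducible $\Fsl(n)$-module $E_2$. If $\xi_1+\xi_2$ is generic, then $(L(\xi_1)\otimes L(\xi_2))^+$ is a finite-dimensional irreducible $A$-module. If both weights are also typical, its dimension is $2^{mn}\dim E_1\dim E_2$.
\end{Example}

\appendix

\section{Proof of the technical lemma}\label{app}

Let $K$ be the simply connected group of $\Fk$, with center $Z$ and maximal torus $T$. Let $N$ be the unipotent subgroup with Lie algebra $\Fn=\Fn_+$, and let $\CN\subset\Fk$ be the nilpotent cone. We use three results of Kostant \cite{Kos}.
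\begin{itemize}
\item Every regular function on the orbit $Ke$ extends to $\CN$.
\item $K_e=Z\times N_e$, where $N_e\subset N$ is connected with Lie algebra $\Fk_e$.
\item $Ne=e+[\Fn,\Fn]$.
\end{itemize}

Let $y\in E$ be nonzero, with $\Fk_e\,y=0$ and $ty=2y$. Then $y$ is fixed by $N_e$. For $s\in\C^*$, the element $s^t\in T$ multiplies both $e$ and $y$ by $s^2$.

\emph{Case 1: $Z$ acts trivially on $E$.} The map $ke\mapsto ky$ is a well-defined regular map $Ke\to E$, and it is homogeneous of degree one. It extends to $\CN$, so it is the restriction of a linear map $\phi:\Fk\to E$. The map $\phi$ is equivariant because $Ke$ spans $\Fk$. Hence $E$ is isomorphic to a simple ideal of $\Fk$. The vector $y=\phi(e)$ is unique up to a scalar, since $\dim\Hom_\Fk(\Fk,E)=1$.

\emph{Case 2: $Z$ acts nontrivially on $E$.} Then no weight of $E$ lies in the root lattice. Put $m=|Z|$. Let $\zeta\in E^*$ vanish on all weight spaces of $E$ except one, of weight $\nu$. The formula
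\[
P(ke)=\zeta(ky)^m
\]
defines a regular function on $Ke$ that is homogeneous of degree $m$. It extends to $\CN$. So it restricts to a homogeneous polynomial of degree $m$ on $\Fn$, and
\begin{equation}\label{eq:semi}
P(\tau v)=\nu(\tau)^mP(v)\qquad(\tau\in T,\ v\in\Fn).
\end{equation}

Since $N/N_e\cong e+[\Fn,\Fn]$, there is a polynomial $\psi$ on $[\Fn,\Fn]$ such that $\psi(ne-e)=\zeta(ny)$ for all $n\in N$. It satisfies
\[
\psi(u)^m=P(e+u).
\]
The right side has degree at most $m$ in $u$, and its part of degree $m$ is $P(u)$. So $\psi$ has degree at most one, and its linear part $\psi_1$ satisfies $\psi_1(u)^m=P(u)$.

If $\psi_1\ne0$, then $P(e_\be)\ne0$ for some root vector $e_\be\in[\Fn,\Fn]$. Homogeneity and \eqref{eq:semi} then give $m\be=m\nu$. This is impossible, since $\nu$ is not in the root lattice. So $\psi$ is constant.

This holds for all such $\zeta$, and therefore $ny=y$ for all $n\in N$. Thus $y$ is a highest weight vector. In particular, it is unique up to a scalar, and the highest weight $\la$ of $E$ satisfies $\la(t)=2$.

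For a fundamental weight $\varpi_i$, the integer $\varpi_i(t)=\sum_{\al>0}\langle\varpi_i,\al^\vee\rangle$ is at least the number of positive roots whose support contains the $i$th simple root. It equals $1$ in type $A_1$, equals $2$ in type $A_2$, and is at least $3$ in every other type. Since $\la$ is not in the root lattice, two possibilities remain. Either $\la$ is a fundamental weight of an ideal $\Fsl(3)$, or it is the sum of the fundamental weights of two distinct ideals $\Fsl(2)$. This proves Lemma \ref{lem:tech}. \qed

\begin{thebibliography}{HMT26}

\bibitem[Bak26]{Bak} D. Baker, \emph{Reduction algebras involving symplectic Lie algebras}, arXiv:2609.27116.

\bibitem[BK94]{BK} R. Brylinski and B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994), 269--298.

\bibitem[CG97]{CG} N. Chriss and V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

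\bibitem[GG19]{GG} M. Gorelik and D. Grantcharov, \emph{Simple bounded highest weight modules of basic classical Lie superalgebras}, arXiv:1812.11593.

\bibitem[GS19]{GS} M. Gorelik and V. Serganova, \emph{Snowflake modules and Enright functor for Kac--Moody superalgebras}, arXiv:1906.07074.

\bibitem[Gra92]{Gra} W. Graham, \emph{Functions on the universal cover of the principal nilpotent orbit}, Invent. Math. 108 (1992), 15--27.

\bibitem[Har25]{Har} J. T. Hartwig, \emph{Parabolic stabilization and cutting for reduction superalgebras}, arXiv:2507.21595.

\bibitem[HW21]{HW1} J. T. Hartwig and D. A. Williams II, \emph{Diagonal reduction algebra for $\Fosp(1|2)$}, arXiv:2106.04380.

\bibitem[HW22]{HW2} J. T. Hartwig and D. A. Williams II, \emph{Ghost center and representations of the diagonal reduction algebra of $\Fosp(1|2)$}, arXiv:2203.08068.

\bibitem[HMT26]{HMT} K. Hasegawa, T. Matsumoto and A. Takashima, \emph{Smith algebra from $\Fsl_2$ tensor product branching via the Mickelsson--Zhelobenko algebra}, arXiv:2610.41150.

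\bibitem[Hom75]{vdH} A. van den Hombergh, \emph{A note on Mickelsson's step algebra}, Indag. Math. 37 (1975), 42--47.

\bibitem[Jos78]{Jos78} A. Joseph, \emph{Gelfand--Kirillov dimension for the annihilators of simple quotients of Verma modules}, J. London Math. Soc. (2) 18 (1978), 50--60.

\bibitem[Jos85]{Jos85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985), 509--523.

\bibitem[Kac77]{Kac} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[KW88]{KW} V. G. Kac and M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Natl. Acad. Sci. USA 85 (1988), 4956--4960.

\bibitem[KO11]{KO11} S. Khoroshkin and O. Ogievetsky, \emph{Structure constants of diagonal reduction algebras of $\Fgl$ type}, SIGMA 7 (2011), 064.

\bibitem[KO17]{KO17} S. Khoroshkin and O. Ogievetsky, \emph{Diagonal reduction algebra and the reflection equation}, Israel J. Math. 221 (2017), 705--729.

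\bibitem[Kob98]{Kob} T. Kobayashi, \emph{Discrete decomposability of the restriction of $A_{\mathfrak q}(\la)$ with respect to reductive subgroups III}, Invent. Math. 131 (1998), 229--256.

\bibitem[Kos63]{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[LS88]{LS} T. Levasseur and S. P. Smith, \emph{Primitive ideals and nilpotent orbits in type $G_2$}, J. Algebra 114 (1988), 81--105.

\bibitem[Mat00]{Mat} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Mic73]{Mic} J. Mickelsson, \emph{Step algebras of semi-simple subalgebras of Lie algebras}, Rep. Math. Phys. 4 (1973), 307--318.

\bibitem[Mus12]{Mus} I. M. Musson, \emph{Lie Superalgebras and Enveloping Algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\bibitem[Ser11]{Ser} V. Serganova, \emph{Kac--Moody superalgebras and integrability}, Progr. Math. 288, Birkh\"auser, 2011, 169--218.

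\bibitem[Zhe94]{Zhe} D. P. Zhelobenko, \emph{Representations of Reductive Lie Algebras}, Nauka, Moscow, 1994.

\end{thebibliography}

\end{document}
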